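# The relaxation complexity is not computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation complexity of a finite set $X\subset\mathbb Z^d$ is the least number of linear inequalities whose integer solutions are exactly $X$. We prove that neither this number nor its rational variant is computable, answering a question of Kaibel and Weltge. In every sufficiently large fixed dimension, it is undecidable whether a given finite set is the set of integer points of a simplex. Both complexities are also uncomputable for subsets of $\{0,1\}^d$ when $d$ is part of the input.

## 1. Introduction

A finite set $X\subset\mathbb Z^d$ is *lattice-convex* if $\operatorname{conv}(X)\cap\mathbb Z^d=X$. A *relaxation* of $X$ is a system of linear inequalities whose set of integer solutions is $X$. The *relaxation complexity* $\operatorname{rc}(X)$ is the least number of inequalities in a relaxation. Requiring rational coefficients gives $\operatorname{rc}_{\mathbb Q}(X)\ge\operatorname{rc}(X)$. Our sets are full-dimensional, so conventions about counting equations do not matter. They are given as lists of points.

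**Previous results.** Kaibel and Weltge [7] introduced these parameters. Averkov and Schymura [4] list three basic questions of theirs:

1. Is $\operatorname{rc}(X)\ge\dim X+1$?
2. Is $\operatorname{rc}(X)=\operatorname{rc}_{\mathbb Q}(X)$?
3. Are $\operatorname{rc}$ and $\operatorname{rc}_{\mathbb Q}$ computable?

Aprile, Averkov, Di Summa and Hojny [1] answered the first two negatively. Averkov, Keil and Weltge [3] recently showed that $\operatorname{rc}(\{0,e_1,\dots,e_d\})=\Theta(\log d)$.

On the third question, Weltge [9] proved computability for $d=2$. Averkov and Schymura [4] proved it for $d=3$. They also proved it in every dimension for sets that have an interior lattice point, meet all parity classes, or have large lattice width. Averkov, Hojny and Schymura [2] gave computable upper bounds that eventually reach $\operatorname{rc}_{\mathbb Q}$, without a general stopping rule. They also showed that finitely many excluded points need not certify the value of $\operatorname{rc}$. To my knowledge, the third question has remained open for both parameters.

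**New results.**

**Theorem 1.** There is $d_0$ such that, for each fixed $d\ge d_0$, each of the following questions about a finite, full-dimensional, lattice-convex set $X\subset\mathbb Z^d$ is undecidable:

- Is $\operatorname{rc}(X)\le d+1$?
- Is $\operatorname{rc}_{\mathbb Q}(X)\le d+1$?
- Is $X$ the set of integer points of a simplex?

**Theorem 2.** Given $d$, a full-dimensional set $X\subseteq\{0,1\}^d$ and an integer $t$, it is undecidable whether $\operatorname{rc}(X)\le t$. The same holds for $\operatorname{rc}_{\mathbb Q}$.

Kaibel and Weltge [7, §2] note that they know no bound on the coefficients of minimum relaxations. For $0/1$ sets, they show that coefficients of polynomial encoding length suffice if $d+1$ extra inequalities are allowed. Without extra inequalities there is no computable bound.

**Corollary 3.** There is no computable function $B$ such that every full-dimensional $X\subseteq\{0,1\}^d$ has a relaxation with $\operatorname{rc}_{\mathbb Q}(X)$ inequalities whose coefficients and right-hand sides are integers of absolute value at most $B(d)$.

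*Proof.* Integer programming decides whether a given rational system is a relaxation of $X$. Given $B$, a finite search would therefore compute $\operatorname{rc}_{\mathbb Q}(X)$, contradicting Theorem 2. ∎

We do not optimize $d_0$. The dimensions $4\le d<d_0$ remain open.

**Method.** Banakh and Hetman [5] obstruct polyhedral approximation using *hidden sets*: points outside a convex set whose connecting segments all meet it. They create such sets by trimming a neighbourhood of a convex set with one functional for each hidden point, and they lift them through projections. The lattice counterpart is the hiding-set lower bound of [7], which extends an idea of Jeroslow [6]; see also the hiding graphs of [2].

We use hidden sets to prescribe the shape of each inequality. We construct $X$ so that it hides exactly as many classes of points as there are inequalities available. Each inequality must then cut off one whole class, which confines its coefficients to a region of our choice. Under these restrictions, cutting off all distant lattice points amounts to solving a Diophantine system.

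**Notation.** We write $s(v)$ for the sum of the coordinates of $v$, $\mathbf 1$ for the all-ones vector, and $\|\cdot\|$ for the maximum norm. Vector inequalities are coordinatewise.

## 2. Two general lemmas

**Lemma 4 (hidden classes).** Let $H_1,\dots,H_t\subseteq\mathbb Z^d\setminus X$ be nonempty. Suppose the midpoint of any two points from different classes lies in $\operatorname{conv}X$. Then every relaxation of $X$ with at most $t$ inequalities has the form $f_1\ge0,\dots,f_t\ge0$, where $f_i<0$ on all of $H_i$.

*Proof.* An affine function that is nonnegative on $X$ cannot be negative at points of two different classes. Every point of every class violates some inequality. Hence there is exactly one inequality for each class, and it cuts off the whole class. ∎

**Lemma 5 (tie-breaking).** Let $F_i,F_i'$ ($1\le i\le t$) be rational affine functions. Suppose $P_0=\{F_i\ge0\ \forall i\}$ is nonempty and bounded. For small rational $\delta>0$, the polyhedron $P_\delta=\{F_i+\delta F'_i\ge0\ \forall i\}$ is bounded. Its integer points are the integer points $x\in P_0$ such that $F_i'(x)\ge0$ whenever $F_i(x)=0$.

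*Proof.* For small $\delta$, all $P_\delta$ lie in one bounded set. Otherwise a limit of normalized points would give a nonzero recession direction of $P_0$. Thus only finitely many integer points matter, and the assertion is clear for each. ∎

## 3. Arithmetic with polygons

A *system* $\mathcal S$ has unknowns $n_1,\dots,n_r$, ranging over the positive integers, and equations of the forms
$$n_i=\text{a given positive integer},\qquad n_i+n_j=n_h,\qquad n_in_j=n_h.$$
Let $q$ be the number of product equations.

By the Davis–Putnam–Robinson–Matiyasevich theorem [8], there is an integer polynomial $P(t,x_1,\dots,x_\nu)$ for which it is undecidable, given a positive integer $t$, whether $P(t,\cdot)$ has a zero in positive integers. Write $P=0$ as an equality of two nonzero polynomials with nonnegative coefficients. Introduce an unknown for $t$, for each constant and for each intermediate result. This shows that **solvability of systems is undecidable for some fixed $r$ and $q$**.

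Fix $\mathcal S$. Let $\Xi$ be the polyhedron of real vectors $\xi\ge\mathbf 1$ satisfying its linear equations. We assume $\Xi\ne\emptyset$, since otherwise $\mathcal S$ is recognizably unsolvable.

### Rows and tests

We introduce *rows* $\rho$, each with a linear form $\chi_\rho$ on $\mathbb R^2$. Every row has its own private parameters, including a real number $M=M_\rho\ge1$. Below, $\epsilon$ and $\kappa$ range over $\{+1,-1\}$.

| Row | Form $\chi_\rho(z)$ | Further parameters |
|---|---|---|
| $U^\epsilon$ | $\epsilon z_1$ | $\xi\in\Xi$ with $\xi\le M\mathbf 1$ |
| $V^\epsilon$ | $\epsilon z_2$ | $\xi\in\Xi$ with $\xi\le M\mathbf 1$ |
| $D^\epsilon$ | $\epsilon(z_2-z_1)$ | none |
| $E^\epsilon$, one pair per product equation | $\epsilon(\alpha z_2-z_1)$ | $\alpha\in[0,1]$ |

A *test* $c$ assigns to each row an inequality $\chi_\rho(z)+b_{\rho,c}\ge0$, where $b_{\rho,c}$ is a rational affine function of that row's parameters. These inequalities define a polygon $Q_c$.

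Unless stated otherwise, a row receives its *default* inequality $\chi_\rho(z)+10^4M_\rho\ge0$. Let $Q_*$ be the polygon defined by all the default inequalities, and put $\mu=\min_\rho M_\rho$. Then $Q_*$ is bounded. Since $|\chi_\rho(z)|\le2\|z\|$,
$$\|z\|\le5000\mu\quad\Longrightarrow\quad z\in Q_*.\tag{1}$$

The notation $z_1\approx a$ means that each row $U^\epsilon$ receives the inequality $\epsilon(z_1-a)\ge-\frac12$. Define $z_2\approx a$ likewise, using $V^\epsilon$. In every inequality, $\xi$ and $\alpha$ denote the parameters of the row concerned.

Form a tree on the rows with edges
$$D^+D^-,\qquad U^\epsilon D^\epsilon,\qquad V^\epsilon D^{-\epsilon},\qquad E^\epsilon D^{-\epsilon}.$$
It has diameter three. For each oriented edge $(\rho,\rho')$, fix $v\in\{\pm e_1,\pm e_2\}$ such that $\chi_\rho(v)=1$ and $\chi_{\rho'}(v)=-1$ for all parameter values.

There are five kinds of tests.

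- **Scale**, for each oriented edge $(\rho,\rho')$. The coordinate orthogonal to $v$ is $\approx0$. The rows $\rho,\rho'$ receive $\chi_\rho(z)\ge2M_\rho$ and $\chi_{\rho'}(z)\ge-M_{\rho'}$.
- **Integrality**, for each $l\le r$ and $\kappa$. Row $V^+$ receives $z_2\ge\kappa\xi_l+\frac14$, and $V^-$ receives $z_2\le\kappa\xi_l+\frac34$.
- **Copy**, for each $l,\kappa,\epsilon$. Impose $z_2\approx\kappa\xi_l$. Rows $D^\pm$ receive $\pm(z_2-z_1)\ge0$, and $U^\epsilon$ receives $\epsilon(z_1-\kappa\xi_l)\ge\frac14$.
- **Product**, two tests for each equation $n_in_j=n_h$ and each $\kappa,\epsilon$. The first imposes $z_1\approx\kappa$ and $z_2\approx\kappa\xi_j$. The second imposes $z_1\approx\kappa\xi_i$ and $z_2\approx\kappa\xi_h$. In both, the equation's row $E^\epsilon$ receives $\epsilon(\alpha z_2-z_1)\ge\alpha/4$.
- **Strip**, for each product equation. Its row $E^+$ receives $\alpha z_2-z_1\ge\alpha/4$, and its row $E^-$ receives $\alpha z_2-z_1\le3\alpha/4$.

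In total there are $6+2q$ rows and $10+6r+13q$ tests.

**Lemma 6.**

(a) If $\mathcal S$ is solvable, there are rational parameters for which no test polygon contains an integer point.

(b) If $\mathcal S$ is unsolvable, then for all real parameters some test polygon contains an integer point $z$ with $\|z\|\le50\mu$.

*Proof.* (a) Let $n$ be a solution. Take every $\xi=n$, every $M=\|n\|$, and $\alpha=1/n_j$ for the equation $n_in_j=n_h$.

An integer point of a scale test would be $tv$ with $2M\le t\le M$. The integrality and strip tests would put an integer in $[\frac14,\frac34]$. In a copy or product test, the last inequality listed has a positive right side, while the others force its left side to vanish.

(b) Suppose there is no such point. We construct a solution. All points used below have norm at most $50\mu$, so they satisfy the default inequalities by (1).

*Scale.* Let $(\rho,\rho')$ be an oriented edge with $M_\rho\le9\mu$. The point $\lceil2M_\rho\rceil v$ satisfies all inequalities of its scale test except possibly that of $\rho'$. It must violate that one, so $M_{\rho'}<3M_\rho$. Starting at a row with $M_\rho=\mu$, we find that every $M$, and hence every $\xi_l$, is at most $27\mu$.

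*Integrality.* Let $a,b$ be the copies of $\xi_l$ in $V^+,V^-$. Neither $[a+\frac14,b+\frac34]$ nor $[-a+\frac14,-b+\frac34]$ contains an integer. Reflecting the second interval by $t\mapsto1-t$ shows that
$$[\min(a,b)+\tfrac14,\ \max(a,b)+\tfrac34]$$
contains no integer. So there is an integer $n_l$ with $|a-n_l|<\frac14$ and $|b-n_l|<\frac14$. We have $1\le n_l\le28\mu$. The vector $n$ satisfies each linear equation with error less than $\frac34$, hence exactly.

*Copy.* The point $(\kappa n_l,\kappa n_l)$ must violate the inequality of $U^\epsilon$ in the copy test. Using both signs $\kappa$ gives $|\xi_l-n_l|<\frac14$ for both $U$-rows as well.

*Product.* Fix an equation $n_in_j=n_h$. Apply its product tests to the points $\kappa(1,n_j)$ and $\kappa(n_i,n_h)$. For each of its two rows we get
$$|\alpha n_j-1|<\alpha/4,\qquad|\alpha n_h-n_i|<\alpha/4.$$
Thus $\alpha>0$. Writing $1/\alpha=n_j+\delta^\pm$ for the row $E^\pm$, we obtain
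$$|\delta^\pm|<\tfrac14,\qquad|n_h-n_in_j-n_i\delta^\pm|<\tfrac14.\tag{2}$$
In particular, $n_in_j\le36\mu$.

*Strip.* Put $\delta=\max(|\delta^+|,|\delta^-|)$ and suppose $n_i\delta\ge\frac14$. Let $t\le n_i$ be the least positive integer with $t\delta\ge\frac14$. Then $t\delta<\frac12$. The two strip inequalities read
$$\delta^+z_1+\tfrac14\le z_2-n_jz_1\le\delta^-z_1+\tfrac34.$$
If $t|\delta^+|\ge\frac14$, choose $z_1=\pm t$ with $\delta^+z_1\le-\frac14$, and put $z_2=n_jz_1$. Otherwise choose $z_1=\pm t$ with $\delta^-z_1\ge\frac14$, and put $z_2=n_jz_1+1$. In either case $z$ satisfies both inequalities and $\|z\|\le37\mu$, a contradiction.

Hence $n_i\delta<\frac14$. Now (2) gives $|n_h-n_in_j|<\frac12$, so $n$ solves $\mathcal S$. ∎

## 4. Combining and bounding the tests

Define
$$W=\{0,e_1,e_2,e_3,e_4\}\subset\mathbb Z^4,\qquad\lambda(w)=2-s(w),$$
$$w^0=(1,1,0,0),\qquad w^i=\mathbf 1-2e_i\ \ (1\le i\le4),\qquad W^*=\{w^0,\dots,w^4\}.$$
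Thus $\lambda\in\{1,2\}$ on $W$, and $\lambda=0$ on $W^*$. Our finite sets will lie over $W$, and the tests over $W^*$.

### One family of inequalities

Let $C$ consist of all tests and four further symbols $*_1,\dots,*_4$. Put $w(c)=w^0$ for each test $c$. Put $w(*_i)=w^i$, and let $*_i$ use the default inequalities, so that $Q_{*_i}=Q_*$.

Let $J=\{0,1,2,3,4\}\sqcup C$ and $m=|J|$. For $y\in\mathbb R^J=\mathbb R^m$, put
$$z(y)=(y_1-y_2,\ y_3-y_4).$$

We enlarge the set of rows to a set $R$. Each $\rho\in R$ has a nonempty rational polyhedron $A_\rho$ of linear forms on $\mathbb R^m$, and a linear map $p_\rho:\mathbb R^4\to\mathbb R^m$ with integer matrix.

- For a row of Section 3, let $p_\rho=0$. Let $A_\rho$ consist of the forms $\chi_\rho(z(y))+\sum_{c\in C}b_{\rho,c}(y_c-y_0)$, as the row's parameters vary.
- For each $c\in C$, add a row with the single form $y_c-y_0$ and with $p_\rho=0$.
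- For each $l\le4$ and each sign, add a row with the single form $\pm\sum_{c\in C}w(c)_l(y_c-y_0)$ and with $p_\rho(w)=-w_le_{*_l}$.

All these forms vanish at $\mathbf 1$. Choose parameters, and let $a'_\rho\in A_\rho$ be the resulting forms. For integer $(w,y)$ with $s(w)=2$,
$$a'_\rho(y-p_\rho(w))\ge0\ \ \forall\rho
\quad\Longleftrightarrow\quad
\exists c\in C:\ (y_{c'}-y_0)_{c'\in C}=e_c,\ \ w=w(c),\ \ z(y)\in Q_c.\tag{3}$$
Indeed, the last group of rows says that $w=\sum_c(y_c-y_0)w(c)$. Summing coordinates shows that the nonnegative integers $y_c-y_0$ have sum one. The first group then gives the inequalities of the selected polygon.

Compute a finite set $G_\rho$ of nonzero integer vectors, containing $\mathbf 1$, that generates the rational polyhedral cone
$$\{y\ge0:\ a'(y)\ge0\text{ for all }a'\in A_\rho\}.$$
Call a linear form $a$ *admissible for $\rho$* if $a(g)>0$ for all $g\in G_\rho$. For $a'\in A_\rho$ and $\varepsilon>0$, the form $a'+\varepsilon s$ is admissible. Conversely,
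$$a\text{ admissible}\quad\Longrightarrow\quad a\ge ta'\text{ coefficientwise, for some }t>0\text{ and }a'\in A_\rho.\tag{4}$$
To see this, let $\mathcal D$ be the convex cone of forms having the property on the right. Its dual cone is generated by $G_\rho$. By the bipolar theorem, an admissible form lies in the interior of $\overline{\mathcal D}$. By convexity, it lies in $\mathcal D$.

### The frame

We also need inequalities that bound the fibres over $W$ but cannot be used to avoid the tests. For $1\le i\le4$, put
$$\beta_i(x)=s(x)-\tfrac94x_i.$$
For $K,T>0$, define the *frame*
$$\mathcal F(K,T)=\{(w,x)\in\mathbb R^4\times\mathbb R^m:\ x\ge0,\ \ s(w)\le2,\ \ \beta_i(x)\le K+Tw_i\ \ (1\le i\le4)\}.$$

**Lemma 7.** The frame is bounded. If $T>6K$, its integer points $(w,x)$ have the following properties.

(a) If $s(w)\le1$, then $w\in W$ and $s(x)\le4K$. If moreover $K=9/8$, then $x\in\{0,1\}^m$.

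(b) If $w\in\{w^1,\dots,w^4\}$, then $\frac94\|z(x)\|\ge T-5K$.

*Proof.* Adding the four inequalities gives $\frac74s(x)\le4K+2T$. This bounds $x$. Each $w_i$ is then bounded below, and $s(w)\le2$ bounds it above.

(a) The three smallest coordinates of $w$ have sum at most zero. Adding their inequalities gives $\frac34s(x)\le3K$. Hence $\beta_i(x)\ge-\frac54s(x)\ge-5K$, and $Tw_i\ge-6K$. So $w\ge0$, and $w\in W$.

Let $K=9/8$, so that $s(x)\le4$. At least three indices $i$ have $w_i=0$ and therefore $x_i\ge\frac49(s(x)-\frac98)$. If some entry of $x$ is at least two, these three entries are positive, so $s(x)\ge4$. But then each of the three exceeds one, contradicting $s(x)\le4$.

(b) By symmetry, take $w=w^1$. The first inequality gives $\frac54s(x)\ge T-K$. Also,
$$4K\ge(2\beta_1+\beta_3+\beta_4)(x)\ge\tfrac74s(x)-\tfrac94(x_1-x_2).$$
Together these prove the claim. ∎

Let $\Phi$ index the following $m+4$ linear forms $\ell_\phi$: the *lower* forms $-x_j$ ($j\in J$) and the *upper* forms $\beta_i$. Write $w_\phi=0$ for a lower form and $w_\phi=w_i$ for $\beta_i$. Put
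$$T_0=1000m,\qquad\eta=\frac1{200m}.$$

**Proposition 8.** Suppose $\mathcal S$ is solvable, and let $K,N>0$. For every sufficiently large integer $T$, there are rational admissible forms $a_\rho$ with the following property. Whenever $w,x,y$ are integer vectors with
$$(w,x)\in\mathcal F(K,T),\qquad s(w)=2,\qquad\|x-y\|\le N,$$
some row satisfies $a_\rho(y-p_\rho(w))<0$.

*Proof.* Take the parameters of Lemma 6(a) and the corresponding forms $a'_\rho$. Suppose such a triple satisfies all the inequalities in (3). The selected $c$ cannot be a test. So $w\in\{w^1,\dots,w^4\}$ and $z(y)\in Q_*$. Since $Q_*$ is bounded and $\|z(x)-z(y)\|\le2N$, this contradicts Lemma 7(b) for large $T$.

For fixed $T$ there are finitely many triples. The strict violations therefore persist for $a_\rho=a'_\rho+\varepsilon s$, with $\varepsilon>0$ small and rational. ∎

**Proposition 9.** Suppose $\mathcal S$ is unsolvable. Let $a_\rho$ be any real admissible forms, and let $T_\phi\ge T_0$ be any real numbers. Then there are $w\in W^*$ and an integer vector $y\ge6\cdot\mathbf 1$ such that
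$$a_\rho(y-p_\rho(w)-5\cdot\mathbf 1)\ge0\quad(\rho\in R),\qquad
\ell_\phi(y)+\eta s(y)\le T_\phi w_\phi\quad(\phi\in\Phi).\tag{5}$$

*Proof.* Choose $a'_\rho\in A_\rho$ by (4), and choose parameters producing these forms. Lemma 6(b) gives a test $c_0$ and an integer point $z\in Q_{c_0}$ with $\|z\|\le50\mu$. Let $T_1,\dots,T_4$ be the numbers belonging to the upper forms. Put $T=\min_iT_i$ and $Z=\max(\|z\|,10m)$.

We first find $c\in C$ and an integer vector $x\ge0$, supported on the coordinates $1,\dots,4$, such that
$$z(x)\in Q_c,\qquad s(x)\ge600m,\qquad1.1\,s(x)-\tfrac94x_i\le T_i\,w(c)_i\quad(1\le i\le4).\tag{6}$$

*Case 1: $T\ge100Z$.* Take $c=c_0$ and
$$(x_1,x_2,x_3,x_4)=(z_1^+,\ z_1^-,\ z_2^++44Z,\ z_2^-+44Z),$$
where $t^\pm=\max(\pm t,0)$. Then $z(x)=z$ and $88Z\le s(x)\le90Z$. We have $1.1\,s(x)\le99Z$, and $99Z$ is at most each of $T$, $\frac94x_3$ and $\frac94x_4$. This gives (6).

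*Case 2: $T<100Z$.* Since $T\ge1000m$, we have $Z=\|z\|$, so $T<5000\mu$. Choose $i$ with $T_i=T$. Take $c=*_i$ and $x=te_i$, where $t=\lceil T/1.15\rceil$. Then
$$t\ge600m,\qquad1.1\,t\le T,\qquad(1.1-\tfrac94)t\le-T.$$
Moreover, $z(x)\in Q_*$ by (1). Again (6) holds.

Now put
$$w=w(c),\qquad\tau=\lceil s(x)/(100m)\rceil,\qquad y=x+e_c+\tau\mathbf 1.$$
Then $\tau\ge6$ and $s(y)\le1.02\,s(x)$. Hence $\eta s(y)\le\tau\le y_j$ for all $j$, and
$$\beta_i(y)+\eta s(y)\le1.1\,s(x)-\tfrac94x_i.$$
This proves the second part of (5).

By (3), $a'_\rho(y-p_\rho(w))\ge0$ for all $\rho$. The vector $y-p_\rho(w)-5\cdot\mathbf 1$ is nonnegative, and $a'_\rho(\mathbf 1)=0$. So (4) proves the first part. ∎

### Extrapolation from $W$ to $W^*$

Let $\psi$ be an affine function on $\mathbb R^4$. For $w\in W^*$, we have $\psi(w)=\sum_lw_l\psi(e_l)-\psi(0)$. This has two consequences.

**(E1)** If $|\psi|\le\delta$ on $W$, then $\psi\ge-5\delta$ on $W^*$.

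**(E2)** Fix $\phi\in\Phi$. Suppose $\psi\ge0$ on $W$, and $\psi(\omega)\le\delta$ for all $\omega\in W$ with $\omega_\phi=0$. Then there is $t\ge0$ such that $\psi(w)\ge tw_\phi-5\delta$ for all $w\in W^*$.

For (E2), apply (E1) to $\psi(w)-tw_\phi$. Here $t=\psi(e_i)$ if $\ell_\phi=\beta_i$, and $t=0$ for a lower form.

## 5. Proof of Theorem 1

Put $k=|R|$ and $d=k+m+3=12r+28q+50$. We compute a finite list $\mathcal X$ of full-dimensional lattice-convex subsets of $\mathbb Z^d$ with two properties:

- If $\mathcal S$ is solvable, some $X\in\mathcal X$ is the set of integer points of a rational simplex.
- If $\mathcal S$ is unsolvable, every $X\in\mathcal X$ has $\operatorname{rc}(X)>d+1$.

An algorithm for any of the three questions would then decide solvability. Repeating one of the rows $y_c-y_0$ increases $k$, and hence $d$, by one. So this construction proves the theorem in all sufficiently large dimensions.

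### The list

Let $\Pi=\{y:\ell_\phi(y)\le1\ \forall\phi\}$. It has $0$ in its interior, and it is bounded by the argument of Lemma 7. Put $v_\phi=-\frac12(\mathbf 1+e_j)$ for the lower form $-y_j$, and $v_\phi=-\frac45e_i$ for $\beta_i$. Direct substitution gives
$$\ell_\phi(v_\phi)=1,\qquad\ell_{\phi'}(v_\phi)\le\tfrac45\quad(\phi'\ne\phi).\tag{7}$$

Put $\zeta=\eta/12$. Choose an integer $L\ge2T_0$ such that:

- $L\Pi$ has integer vertices;
- all the points $h_\phi=(1+\zeta)Lv_\phi$ are integer;
- $\frac L2\Pi$ contains $p_\rho(\omega)$ and $p_\rho(\omega)-g$ for all $\rho\in R$, $\omega\in W$ and $g\in G_\rho$.

We work in the affine lattice
$$\Lambda=\{(u,w,y)\in\mathbb Z^R\times\mathbb Z^4\times\mathbb Z^m:\ s(u)=k(k-1)\lambda(w)\}.$$
Deleting one $u$-coordinate identifies it with $\mathbb Z^d$.

Put $u^\rho=k(\mathbf 1-e_\rho)$ for $\rho\in R$, and $u^\phi=(k-1)\mathbf 1$ for $\phi\in\Phi$. For $\pi\in R\sqcup\Phi$, define the affine map
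$$\iota_\pi(w,y)=(\lambda(w)u^\pi,\ w,\ y).$$
If $w\in W^*$, then $\iota_\pi(w,y)=(0,w,y)$ for every $\pi$.

Define the *core*
$$X^0=\{(u,\omega,y)\in\Lambda:\ u\ge\mathbf 1,\ \omega\in W,\ y\in L\Pi\},$$
which is full-dimensional. Call the points $\iota_\rho(\omega,p_\rho(\omega))$, for $\rho\in R$ and $\omega\in W$, *anchors*. Define $k+m+4=d+1$ classes
$$H_\rho=\{\iota_\rho(\omega,p_\rho(\omega)-g):\omega\in W,\ g\in G_\rho\},\qquad
H_\phi=\{\iota_\phi(\omega,h_\phi):\omega\in W,\ \omega_\phi=0\}.$$

Let $\mathcal X$ consist of all lattice-convex subsets of the finite set
$$X^+=\{(u,\omega,y)\in\Lambda:\ u\ge0,\ \omega\in W,\ \|y\|\le4mL\}$$
that contain the core and the anchors and avoid all the classes. This list is computable.

### The solvable case

Apply Proposition 8 with $K=mL$, $N=L$ and a large $T>6K$. Consider the $d+1$ inequalities
$$u_\rho+\delta\,a_\rho(y-p_\rho(w))\ge0\quad(\rho\in R),\qquad
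\ell_\phi(y)\le L+Tw_\phi\quad(\phi\in\Phi).$$
For $\delta=0$, they imply $u\ge0$ and $(w,y+L\mathbf 1)\in\mathcal F(mL,T)$. So they define a polytope in the affine hull of $\Lambda$, and this polytope contains the core. Choose $\delta>0$ by Lemma 5, and let $X$ be the resulting set of lattice points.

A point of $X$ with $s(w)=2$ would have $u=0$. It would then satisfy $a_\rho(y-p_\rho(w))\ge0$ for all $\rho$, which Proposition 8 excludes. Lemma 7(a) now gives $X\subseteq X^+$.

By Lemma 5, $X$ contains the core and the anchors. It avoids $H_\rho$ because $a_\rho(g)>0$, and it avoids $H_\phi$ because $\ell_\phi(h_\phi)>L$. Thus $X\in\mathcal X$. The inequalities define a bounded full-dimensional polyhedron with at most $d+1$ facets, which is a simplex.

### The classes are hidden

Take $\iota_\pi(\omega,y)\in H_\pi$ and $\iota_{\pi'}(\omega',y')\in H_{\pi'}$ with $\pi\ne\pi'$. Then $\bar y=(y+y')/2$ lies in $L\Pi$. If both indices are in $\Phi$, this follows from (7) and $\frac9{10}(1+\zeta)\le1$. Otherwise it follows from $\frac12(\frac12+1+\zeta)\le1$.

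Write $\lambda=\lambda(\omega)$ and $\lambda'=\lambda(\omega')$, and put
$$\bar u=\frac{\lambda u^\pi+\lambda'u^{\pi'}}{\lambda+\lambda'}.$$
Every entry of $\bar u$ is at least $(k-1)/3\ge1$. The two given points have the same midpoint as $(\lambda\bar u,\omega,\bar y)$ and $(\lambda'\bar u,\omega',\bar y)$. Both of these lie in $\operatorname{conv}X^0$, because $L\Pi$ and the simplices $\{u\ge\mathbf 1:s(u)=k(k-1)\lambda\}$ have integer vertices. So Lemma 4 applies to every $X\in\mathcal X$.

### The unsolvable case

Suppose $X\in\mathcal X$ has a relaxation with at most $d+1$ real inequalities. By Lemma 4, they are $f_\pi\ge0$ for $\pi\in R\sqcup\Phi$, with $f_\pi<0$ on $H_\pi$.

*Rows.* Let $a_\rho$ be the linear part of $f_\rho$ in $y$, and put $\psi(w)=f_\rho(\iota_\rho(w,p_\rho(w)))$. Comparing the anchors with $H_\rho$ gives
$$0\le\psi(\omega)<a_\rho(g)\qquad(\omega\in W,\ g\in G_\rho).$$
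Thus $a_\rho$ is admissible. Taking $g=\mathbf 1$ and using (E1), we get
$$f_\rho(0,w,y)\ge a_\rho(y-p_\rho(w)-5\cdot\mathbf 1)\qquad(w\in W^*).\tag{8}$$

*Frame.* Write $f_\phi(\iota_\phi(w,y))=\psi(w)-\gamma(y)$, with $\psi$ affine and $\gamma$ linear. Since $\iota_\phi(0,0)\in X$ and $\iota_\phi(0,h_\phi)\in H_\phi$, we have $\gamma\ne0$. Scale $f_\phi$ so that $\max_\Pi\gamma=1$.

The core gives $\psi\ge L$ on $W$. The class $H_\phi$ gives
$$L\le\psi(\omega)<\gamma(h_\phi)\le(1+\zeta)L\qquad(\omega\in W,\ \omega_\phi=0).\tag{9}$$

By linear programming duality, $\gamma$ is a convex combination of the forms $\ell_{\phi'}$. Let $\nu$ be the total weight on the forms other than $\ell_\phi$. By (7) and (9),
$$1-\zeta<\gamma(v_\phi)\le1-\nu/5,$$
so $\nu<5\zeta$. For $y\ge0$, all the values $\ell_{\phi'}(y)$ lie in $[-\frac54s(y),s(y)]$. Hence $\gamma(y)\le\ell_\phi(y)+\eta s(y)$.

Apply (E2) to $\psi-L$. For some $t\ge0$ and all $w\in W^*$,
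$$\psi(w)\ge L-5\zeta L+tw_\phi\ge T_0+tw_\phi\ge(T_0+t)w_\phi.$$
With $T_\phi=T_0+t$, this yields
$$f_\phi(0,w,y)\ge T_\phi w_\phi-\ell_\phi(y)-\eta s(y)\qquad(w\in W^*,\ y\ge0).\tag{10}$$

If $\mathcal S$ is unsolvable, Proposition 9, (8) and (10) give a lattice point $(0,w,y)$ that satisfies the entire relaxation. It is not in $X$, because $w\notin W$. This contradiction proves Theorem 1. ∎

## 6. Proof of Theorem 2

We now replace the large bounded coordinates by sums of bits. We compute an integer $t_*$ and a finite list of full-dimensional $0/1$ sets. If $\mathcal S$ is solvable, some member will have $\operatorname{rc}_{\mathbb Q}\le t_*$. Otherwise every member will have $\operatorname{rc}>t_*$.

### The list

Put $L=200m=1/\eta$ and $\Delta=\{0\}\cup\{e_j:j\in J\}$. Let $\kappa_\phi=\frac12$ for lower forms and $\kappa_\phi=\frac98$ for upper forms. Define
$$\theta_\phi(w,x)=L\big(\kappa_\phi-\ell_\phi(x)+T_0w_\phi\big).$$
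On $W\times\Delta$, these functions take integer values that are at least $8$. Choose an integer $N$ larger than all these values and larger than $4+\|g\|$ for all $g\in\bigcup_\rho G_\rho$.

The coordinates are $(w,x,b)$, with $w\in\mathbb Z^4$ and $x\in\mathbb Z^m$. The vector $b$ has one block of $N$ coordinates for each element of $R\sqcup\Phi\sqcup J$. Let $n$ be the number of blocks. Write $\sigma=\sigma(b)$ for the vector of block sums, and $\sigma_J$ for its part indexed by $J$. A vector in $\mathbb R^J$ is added to $\sigma$ by adding it to $\sigma_J$.

For each facet $F$ of $[0,1]^{nN}$, choose a vertex $v_F\in F$ whose block sums all equal two. These *special* vertices can be chosen distinct, since each of the $2nN$ facets has at least $\binom N2^{n-1}\ge2nN$ candidates.

For $\rho\in R$, define a vector $\sigma^\rho(w)$ of block sums by
$$\sigma^\rho_\rho=8\lambda(w),\qquad
\sigma^\rho_J=2\lambda(w)\mathbf 1+p_\rho(w),\qquad
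\text{all other entries equal to }2\lambda(w).$$

In the following definitions, $\omega\in W$, $x\in\Delta$ and $b\in\{0,1\}^{nN}$. There are two kinds of *required points* $(\omega,x,b)$.

- **Core points** satisfy $\sigma_\rho<8\lambda(\omega)$ for all $\rho$, and $\sigma_\phi\le\theta_\phi(\omega,x)$ for all $\phi$. In addition, $x\ne0$ or $b$ is not special.
- **Anchors** satisfy $(x,\sigma)=(0,\sigma^\rho(\omega)+g)$ or $(x,\sigma)=(e_j,\sigma^\rho(\omega)-e_j)$, for some $\rho\in R$ and some $g\in G_\rho$ or $j\in J$.

Define $t_*=|R|+|\Phi|+2nN$ nonempty classes.

- $H_\rho$ consists of the points $(\omega,0,b)$ with $\sigma=\sigma^\rho(\omega)$.
- $H_\phi$ consists of the points $(\omega,x,b)$ with $\omega_\phi=0$, $\sigma_\phi=\theta_\phi(\omega,x)+1$, and all other block sums equal to $2\lambda(\omega)$.
- $H_F=W\times\{0\}\times\{v_F\}$.

The list consists of all subsets of $W\times\{0,1\}^m\times\{0,1\}^{nN}$ that contain the required points and avoid the classes. They are full-dimensional, since the core contains zero and all unit vectors.

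### The solvable case

Apply Proposition 8 with $K=9/8$, the present $N$, and a large $T\ge T_0$. Apply Lemma 5 to the following $t_*$ pairs of affine functions.

| Index | Main function | Tie-breaker |
|---|---|---|
| $\rho$ | $8\lambda(w)-\sigma_\rho$ | $a_\rho\big(x+\sigma_J-2\lambda(w)\mathbf 1-p_\rho(w)\big)+\varepsilon(s(x)-1)$ |
| $\phi$ | $L(\kappa_\phi-\ell_\phi(x)+Tw_\phi)-\sigma_\phi$ | $0$ |
| $F$ | the function $b_l$ or $1-b_l$ defining $F$ | $\operatorname{dist}(b,v_F)+s(x)-1$ |

Here $\operatorname{dist}(\cdot,v_F)$ is the affine function that agrees with Hamming distance on the vertices of the cube. The number $\varepsilon>0$ is rational and smaller than all $a_\rho(g)$, $g\in G_\rho$.

The main inequalities imply $b\in[0,1]^{nN}$, $s(w)\le2$, $x\ge-\frac12\mathbf 1$ and $\beta_i(x)\le\frac98+Tw_i$. So they define a polytope, and its integer points satisfy $(w,x)\in\mathcal F(\frac98,T)$.

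At an integer point of this polytope with $s(w)=2$, all main functions indexed by $R$ vanish. By Proposition 8 with $y=x+\sigma_J$, one of their tie-breakers is negative once $\varepsilon$ is small enough. There are finitely many such points, so one $\varepsilon$ works for all. By Lemma 7(a), the set $X$ given by Lemma 5 lies in $W\times\{0,1\}^m\times\{0,1\}^{nN}$.

All required points satisfy the main inequalities and the tie-breakers indexed by facets. At core points, the main functions indexed by $R$ are positive. At an anchor for $\rho$, the only one of them that vanishes is that of $\rho$, and its tie-breaker equals $a_\rho(g)-\varepsilon>0$ or $0$. Thus $X$ contains the required points.

On $H_\rho$ and $H_F$, the corresponding main functions vanish, and the tie-breakers equal $-\varepsilon$ and $-1$ respectively. On $H_\phi$, the corresponding main function equals $-1$. So $X$ is in the list, and $\operatorname{rc}_{\mathbb Q}(X)\le t_*$.

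### The classes are hidden

We use an exchange argument in the style of [6, 7]. Take two points from different classes.

If one belongs to $H_\pi$ with $\pi\in R\sqcup\Phi$, its block sum $\sigma_\pi$ is at least $8$, while that of the other point is at most $4$. Choose a position in this block where the first point has a one and the other has a zero, and exchange these two bits. Do this for each of the two points whose class is indexed by $R\sqcup\Phi$. If both classes are indexed by facets, exchange one bit in which the two special vertices differ.

The sum of the two points is unchanged, and both are now core points. Indeed, each offending block sum has dropped by one, and all other sums indexed by $R\sqcup\Phi$ are at most $5$. Neither bit vector is special, since each has a block sum different from two. So Lemma 4 applies.

### The unsolvable case

Suppose a member $X$ of the list has a relaxation with at most $t_*$ inequalities. By Lemma 4, they are $f_\rho\ge0$, $f_\phi\ge0$ and $f_F\ge0$, with each function negative on its class. We bound these functions from below at points $(w,x,0)$ with $w\in W^*$ and $x\ge6\cdot\mathbf 1$.

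For an affine function $f$, let $\bar f(w,x,\sigma)$ be its value when every coordinate of each block equals that block's sum divided by $N$. This function is affine. For integer block sums in $[0,N]$, it is the average of $f$ over all bit vectors with those sums. Also, $\bar f(w,x,0)=f(w,x,0)$.

*Rows.* Let $a$ and $a_\rho$ be the linear parts of $\bar f_\rho$ in $x$ and in $\sigma_J$, respectively. Put $\psi(w)=\bar f_\rho(w,0,\sigma^\rho(w))$. Averaging over $H_\rho$ and over the anchors gives, for $\omega\in W$, $g\in G_\rho$ and $j\in J$,
$$\psi(\omega)<0,\qquad\psi(\omega)+a_\rho(g)\ge0,\qquad\psi(\omega)+a(e_j)-a_\rho(e_j)\ge0.$$
Thus $a_\rho$ is admissible, $a\ge a_\rho$ coefficientwise, and $|\psi|\le a_\rho(\mathbf 1)$ on $W$. By (E1),
$$f_\rho(w,x,0)=\psi(w)+a(x)-a_\rho(p_\rho(w))\ge a_\rho(x-p_\rho(w)-5\cdot\mathbf 1).\tag{11}$$

*Frame.* In $\bar f_\phi$, set every block sum other than $\sigma_\phi$ equal to $2\lambda(w)$. For $(\omega,x')\in W\times\Delta$, the core shows that the resulting function is nonnegative at $\sigma_\phi=\theta_\phi(\omega,x')$. If $\omega_\phi=0$, it is negative at $\sigma_\phi=\theta_\phi(\omega,x')+1$. After positive scaling, it therefore has the form
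$$\theta_\phi(w,x)+\psi(w,x)-\sigma_\phi,$$
where $\psi$ is affine, $\psi\ge0$ on $W\times\Delta$, and $\psi<1$ at those points of $W\times\Delta$ with $\omega_\phi=0$.

In particular, all $x$-coefficients of $\psi$ exceed $-1$. By (E2), there is $t\ge0$ with $\psi(w,x)\ge tw_\phi-5-s(x)$. Put $T_\phi=T_0+t/L$. Since $L\kappa_\phi\ge5$,
$$f_\phi(w,x,0)\ge L\big(T_\phi w_\phi-\ell_\phi(x)-\eta s(x)\big).\tag{12}$$

*Cube facets.* For $\omega\in W$, the function $f_F$ is negative at $(\omega,0,v_F)$ and nonnegative at the core points $(\omega,e_j,v_F)$. So its $x$-coefficients $\gamma_j$ are positive, and
$$-\gamma_1\le f_F(\omega,0,v_F)<0.$$
Hence its four $w$-coefficients have absolute value at most $\gamma_1$. Since $f_F(0,0,0)\ge0$ and $x_1\ge6$,
$$f_F(w,x,0)\ge\gamma_1x_1-4\gamma_1>0.\tag{13}$$

If $\mathcal S$ is unsolvable, take $(w,y)$ from Proposition 9. By (11)–(13), the integer point $(w,y,0)$ satisfies the entire relaxation. It is not in $X$, because $w\notin W$. This contradiction proves Theorem 2. ∎

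## References

1. M. Aprile, G. Averkov, M. Di Summa, C. Hojny, *The role of rationality in integer-programming relaxations*, Math. Program. (2024). arXiv:2206.12253.
2. G. Averkov, C. Hojny, M. Schymura, *Computational aspects of relaxation complexity: possibilities and limitations*, Math. Program. 197 (2023), 1173–1200. arXiv:2105.12509.
3. G. Averkov, S. Keil, S. Weltge, *The relaxation complexity of the standard simplex is logarithmic* (2026). arXiv:2606.11852.
4. G. Averkov, M. Schymura, *Complexity of linear relaxations in integer programming*, Math. Program. (2022). arXiv:2003.07817.
5. T. Banakh, I. Hetman, *A "hidden" characterization of approximatively polyhedral convex sets in Banach spaces*, arXiv preprint, November 2011.
6. R. G. Jeroslow, *On defining sets of vertices of the hypercube by linear inequalities*, Discrete Math. 11 (1975), 119–124.
7. V. Kaibel, S. Weltge, *Lower bounds on the sizes of integer programs without additional variables*, Math. Program. 154 (2015), 407–425. arXiv:1311.3255.
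8. Yu. Matiyasevich, *Hilbert's Tenth Problem*, MIT Press, 1993.
9. S. Weltge, *Sizes of Linear Descriptions in Combinatorial Optimization*, PhD thesis, Otto-von-Guericke-Universität Magdeburg, 2015.
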